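\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\ns}{{\not\!n}}
\begin{document}
\begin{center}
{\large\bf The magnetic moment of the $Z_c(3900)$ with threshold-weighted QCD sum rules}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this article, we derive a new QCD sum rule for the magnetic moment of the $Z_c(3900)$. It contains neither the pole residue nor a fitted transition parameter, it retains a continuum surface term missing from the previous external-field calculations, and its weight reduces the share of the dimension-8 operators from $68\%$ to $6\%$. We obtain $\mu_{Z_c^+}=(0.69\pm0.15)\,\mu_N$, including an estimate of the error of the continuum model. The standard inputs, which previously gave an error of ${}^{+0.27}_{-0.22}\,\mu_N$, now give $\pm0.06\,\mu_N$. The diquark-antidiquark and molecular currents yield the same moment to about $1\%$, although their published values differ by a factor of $2.5$.
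\end{abstract}

\section{Introduction}

The $Z_c^\pm(3900)$ was discovered in the $J/\psi\pi^\pm$ spectrum in 2013 \cite{BES,Belle} and has $J^P=1^+$ \cite{JP}. Whether it is a compact tetraquark or a $D\bar D^*$ molecule is still debated, and its electromagnetic properties have been proposed as a test \cite{Wilbring,Ozdem,Wang,Xu}.

The QCD sum rules \cite{SVZ} have given three predictions for its magnetic moment. In Ref.\cite{Ozdem}, Ozdem and Azizi use the light-cone sum rules and find $(0.67\pm0.32)\,\mu_N$. In Ref.\cite{Wang}, Wang applies the external-field method \cite{IS,BY} to a diquark-antidiquark current and finds $0.47^{+0.27}_{-0.22}\,\mu_N$ with his preferred susceptibilities. In Ref.\cite{Xu}, Xu, Liu and Huang apply the same method to a molecular current, find $0.19^{+0.04}_{-0.01}\,\mu_N$, and conclude that the moment depends on the quark configuration.

The first two values have errors near $50\%$. The last two depend on an unknown constant, which describes transitions to excited states and is determined from the same sum rule. They also omit the surface term produced by the double poles of the continuum. This term is known from the nucleon sum rules \cite{IS,Ioffe95}, but it is much more important for a tetraquark, whose spectral density rises steeply.

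In this article, we include the surface term and eliminate the transitions. For any transition spectrum of fixed sign, we show that the moment lies between two calculable numbers. We also choose a weight that vanishes at $s=4m_c^2$, where the high-dimension condensates are concentrated, and correct the dimension-5 part of the light-quark propagator. The hadronic representation is due to Ioffe \cite{Ioffe95}, weights with zeros are familiar from $\tau$ decays \cite{LP}, and normalization to the mass sum rule was recently used for heavy baryons by Mutuk \cite{Mutuk}. To our knowledge, the two-sided sum rule and its results for the $Z_c(3900)$ are new.

We derive the sum rule in Sect.2, evaluate it in Sect.3, and conclude in Sect.4.

\section{The magnetic moment of the $Z_c(3900)$ with tetraquark and molecular currents}

We study the correlation function and the two currents of Refs.\cite{Wang,Xu},
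\begin{eqnarray}
\Pi_{\mu\nu}(p)&=&i\int d^4x\,e^{ip\cdot x}\langle0|T\{J_\mu(x)J^\dagger_\nu(0)\}|0\rangle_F\,,\\
J^T_\mu&=&\frac{\varepsilon^{ijk}\varepsilon^{imn}}{\sqrt2}\left\{u^jC\gamma_5c^k\,\bar d^m\gamma_\mu C\bar c^n-u^jC\gamma_\mu c^k\,\bar d^m\gamma_5C\bar c^n\right\},\\
J^M_\mu&=&\frac1{\sqrt2}\left\{\bar di\gamma_5c\,\bar c\gamma_\mu u+\bar d\gamma_\mu c\,\bar ci\gamma_5u\right\}.
\end{eqnarray}
We take a constant magnetic field $B$ along the third axis, set $p_1=p_2=0$, and project on the polarization $\zeta$ with spin $+1$ along the field. The result is $\Pi_0(p^2)+eB\,\Pi_1(p^2)+O(B^2)$, where $\Pi_1$ is the amplitude of the structure $F_{\mu\nu}$ used in Refs.\cite{Wang,Xu}.

Both currents have definite $G$-parity, while the charm and isoscalar parts of the electromagnetic current are $G$-odd. In the isospin limit we may therefore set $e_c=0$ and $e_u=-e_d=\frac12$. We write $m=m_c$ and neglect the light-quark masses.

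Let $\rho_0(s)$ and $\rho_1(s)$ be the QCD spectral densities, and let $R(s)=\int_{4m^2}^sds'\rho_1(s')$. Up to subtractions, the QCD side of $\Pi_1$ is $\int ds\,R(s)/(s-p^2)^2$. On the hadron side, the double dispersion relation gives \cite{Ioffe95}
\begin{eqnarray}
\Pi_0&=&\frac{\lambda^2}{M^2-p^2}+\int_{s_0}^\infty\frac{\rho_0(s)\,ds}{s-p^2}\,,\nonumber\\
\Pi_1&=&\frac{\lambda^2G}{(M^2-p^2)^2}+\lambda^2\int_{s\geq s_0}dc(s)\left[\frac1{M^2-p^2}-\frac1{s-p^2}\right]+\int_{s_0}^\infty\frac{R(s)\,ds}{(s-p^2)^2}\,.\label{had}
\end{eqnarray}
Here $M$ and $\lambda$ are the mass and pole residue, and $\mu_Z=eG/2M$. The measure $dc$ describes the transitions between the ground state and the excited states. A single-pole subtraction term corresponds to a mass of $dc$ at $s=\infty$.

We make two assumptions about the spectrum:\\
{\bf (I)} the excited states are dual to the QCD densities $\rho_0$ and $R$ above $s_0$, as written in Eq.(\ref{had});\\
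{\bf (II)} the measure $dc$ has a fixed sign, while its size and shape are arbitrary.\\
Assumption (II) includes dominance of the transition to the $Z(4430)$, considered in Ref.\cite{Wang}.

We now turn to the operator product expansion. We work in Euclidean space with Hermitian $\gamma$ matrices, and define
\begin{eqnarray}
&&X=\frac{x^2}4\,,\qquad n=\frac x{|x|}\,,\qquad z=n_1^2+n_2^2\,,\qquad H_j=\int_0^\infty d\alpha\,\alpha^je^{-\alpha X-m^2/\alpha}\,,\nonumber\\
&&\sigma_{\mu\nu}=-\frac i2[\gamma_\mu,\gamma_\nu]\,,\qquad \Sigma=\frac12\sigma_{\mu\nu}{\cal F}_{\mu\nu}\,,\qquad\Sigma_\pm=\frac12(\Sigma\pm\ns\Sigma\ns)\,.
\end{eqnarray}
The field strength is ${\cal F}_{\mu\nu}=i[D_\mu,D_\nu]=\hat F_{\mu\nu}+g_sG_{\mu\nu}$, with $\hat F=ee_qF$. We multiply all propagators by $16\pi^2$. In the Fock-Schwinger gauge, the proper-time representation gives, to first order in ${\cal F}$,
\begin{equation}
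S_c=mH_0+\sqrt XH_1\ns+mH_{-1}\Sigma+\sqrt XH_0\ns\Sigma_+\,.\label{Sc}
\end{equation}
With $\beta=-\frac{4\pi^2}3\langle\bar qq\rangle$ and $\Sigma^F=\frac12\sigma_{\mu\nu}\hat F_{\mu\nu}$, the color-averaged condensates are
\begin{eqnarray}
16\pi^2\langle q\bar q\rangle_F&=&\beta\left(1+|\chi|\Sigma^F\right),\nonumber\\
16\pi^2\langle{\cal F}_{\mu\nu}q\bar q\rangle_F&=&\beta\left[(1+\kappa_1)\hat F_{\mu\nu}+\kappa_2\gamma_5\tilde F_{\mu\nu}+\frac{m_0^2}{12}\sigma_{\mu\nu}\right].\label{cond}
\end{eqnarray}
The dual $\tilde F$ of $\hat F$ is normalized by $\frac12\sigma_{\mu\nu}\tilde F_{\mu\nu}=\gamma_5\Sigma^F$. The susceptibilities of Ref.\cite{Wang} are $\kappa=-\kappa_1$ and $\xi=2\kappa_2$.

The equation of motion fixes the $x^2F$ terms of the light-quark propagator. Let $K_{\mu\nu}$ be the part of $16\pi^2\langle D_\mu D_\nu q\,\bar q\rangle_F$ linear in $F$. Its antisymmetric part follows from Eq.(\ref{cond}), and its symmetric part has the form $a\,\delta_{\mu\nu}\Sigma^F+\frac{a'}2(\gamma_\mu\Sigma^F\gamma_\nu+\gamma_\nu\Sigma^F\gamma_\mu)$. Using $\hat F_{\mu\nu}\gamma_\nu=\frac i2[\gamma_\mu,\Sigma^F]$ and $\tilde F_{\mu\nu}\gamma_\nu\gamma_5=\frac i2\{\gamma_\mu,\Sigma^F\}$, the condition $\gamma_\nu K_{\mu\nu}=0$ becomes
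\begin{equation}
\left[a+\frac\beta4(1+\kappa_1+\kappa_2)\right]\gamma_\mu\Sigma^F+\left[3a'-\frac\beta4(1+\kappa_1-\kappa_2)\right]\Sigma^F\gamma_\mu=0\,.
\end{equation}
Both brackets must vanish. Adding $\frac12x_\mu x_\nu K_{\mu\nu}$ to the other terms, we obtain
\begin{eqnarray}
S_q&=&\frac{\ns(1+X\Sigma_+)}{X^{3/2}}+\beta\left[1-\frac{m_0^2X}4+|\chi|\Sigma^F-\frac X3\left(c_+\Sigma^F_++c_-\Sigma^F_-\right)\right],\nonumber\\
c_+&=&1+\kappa_1+2\kappa_2\,,\qquad c_-=2+2\kappa_1+\kappa_2\,.\label{Sq}
\end{eqnarray}
In the notation of Ref.\cite{BBK}, $\kappa_{1,2}=\kappa\pm\kappa^+$, and $c_+=1+3\kappa-\kappa^+$ is the known normalization of the twist-4 photon amplitude $\mathbb A$. That reference has $\kappa^+=0$, so from now on we set $\kappa_1=\kappa_2=k$. Then $c_+=1+3k$ and $c_-=2+3k$. The propagator in Eq.(12) of Ref.\cite{Wang} has instead $c_+=1+k/2$ and $c_-=2-k/2$, which is incompatible with the equation of motion.

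A gluon emitted by line $j$ can be absorbed in the condensate on line $i$. By Eq.(\ref{cond}), this amounts to the replacement
\begin{equation}
S_i\otimes{\cal F}^{(j)}_{\mu\nu}\to-\omega_{ij}\,\beta\left[k\hat F_{\mu\nu}+k\gamma_5\tilde F_{\mu\nu}+\frac{m_0^2}{12}\sigma_{\mu\nu}\right]_i,\qquad\omega_{ij}=-\frac34\langle T_i\cdot T_j\rangle\,,\label{rule}
\end{equation}
where the $T_i$ are color generators. We have $\omega_{ij}=1-2\eta$ within a heavy-light pair and $\omega_{ij}=\eta$ between the two pairs, with
\begin{equation}
\eta=\frac14\quad{\rm for}\ J^T\,,\qquad\eta=0\quad{\rm for}\ J^M\,.
\end{equation}
Apart from normalization, this is the only difference between the two currents. We keep each perturbative line to first order in ${\cal F}$, factorize the condensates, and retain operators up to dimension 8, counting $F$ as dimension 2. As in Ref.\cite{Wang}, we neglect the gluon condensate and the induced condensates beyond Eq.(\ref{cond}).

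Let $\langle\cdots\rangle=\frac14{\rm Tr}$ and $\sigma=\sigma_{12}$. Let $\Lambda$ be the vertex $i\gamma_5\gamma_\mu$ contracted with the polarization, so that $\Lambda\Lambda^\dagger=1-\sigma$, and let $\tilde S$ be $S_q$ with $\sigma_{\mu\nu}\to-\sigma_{\mu\nu}$. After charge conjugation of the second pair, which we mark by a prime, the Wick contraction is proportional to
\begin{eqnarray}
&&\tfrac12\left[VP'+PV'-W\bar W'-\bar WW'\right],\nonumber\\
&&P=\langle S_c\tilde S\rangle\,,\quad V=\langle\Lambda S_c\Lambda^\dagger\tilde S\rangle\,,\quad W=\langle\Lambda S_c\tilde S\rangle\,,\quad\bar W=\langle S_c\Lambda^\dagger\tilde S\rangle\,.\label{wick}
\end{eqnarray}
This expression is symmetric in the two pairs, so we may put unit charge on one light line and none on the other. With $g_{\mu\nu}=\langle\Lambda\ns\sigma_{\mu\nu}\rangle$ and $\Lambda_+=\frac12(\Lambda+\ns\Lambda\ns)$, the required identities are
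\begin{eqnarray}
&&\langle\sigma\sigma_+\rangle=1-z\,,\qquad\langle\sigma\sigma_-\rangle=z\,,\qquad\Lambda\ns\Lambda^\dagger=(1-\sigma)(n_3\gamma_3+n_4\gamma_4)\,,\nonumber\\
&&\sigma_{\mu\nu}\Lambda^\dagger\sigma_{\mu\nu}=0\,,\qquad g_{\mu\nu}g^*_{\mu\nu}=2-z\,,\qquad\tfrac12g^*_{\mu\nu}\sigma_{\mu\nu}=\ns\Lambda_+^\dagger\,,\nonumber\\
&&\langle\Lambda\Lambda_+^\dagger\sigma\rangle=\tfrac z2-1\,,\qquad\langle\Lambda\Lambda_+^\dagger\sigma_+\rangle=z-1\,,\qquad\langle\Lambda\ns\gamma_5\rangle\langle\Lambda^\dagger\ns\gamma_5\sigma\rangle=-\tfrac z2\,.
\end{eqnarray}
If no gluon passes between the pairs, the $W$ terms vanish, $P$ has no term linear in $B$, and $V=V_0+eBV_1$, with
\begin{eqnarray}
P&=&\frac{H_1}X+m\beta\left[\left(1-\frac{m_0^2X}4\right)H_0+\frac{1-2\eta}2m_0^2H_{-1}\right],\nonumber\\
V_0&=&(1-z)\frac{H_1}X+m\beta\left(1-\frac{m_0^2X}4\right)H_0\,,\nonumber\\
V_1&=&(1-z)H_1+m\beta H_0\left[|\chi|-\frac X3(1+3k+z)\right].
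\end{eqnarray}
If a gluon passes between the pairs, we need three kinds of traces.

(a) The absorbing pair has $S_q$ replaced by $1$, $\gamma_5$ or $\sigma_{\mu\nu}$. The first gives $P=mH_0$, and the second gives $W=\sqrt XH_1\langle\Lambda\ns\gamma_5\rangle$. The third gives $V=mH_0\langle\sigma\sigma_{\mu\nu}\rangle$ and $W=-\sqrt XH_1g_{\mu\nu}$.

(b) An emitting pair without a photon, summed over its two lines, has $P=0$. It has $V=V_g$ for $\Sigma=\sigma$, and $W=Y\langle\Lambda\ns\Sigma\rangle/(\sqrt XH_1)$, where
\begin{equation}
V_g=m\beta H_{-1}+(1-z)\left(\frac{H_0}X+H_1\right),\qquad Y=\frac{mH_1H_{-1}}X-mH_0H_1+\beta XH_0H_1\,.
\end{equation}

(c) An emitting pair with the gluon on the heavy line and the photon on the light line has $P=-P_g$ for $\Sigma=\sigma$, and $W=W_g/(2\sqrt XH_1)$ for $\Sigma=\ns\Lambda_+^\dagger$, where
\begin{equation}
P_g=m\beta|\chi|H_{-1}+(1-z)H_0\,,\qquad W_g=(2-z)\beta|\chi|XH_0H_1+2m(1-z)H_1H_{-1}\,.
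\end{equation}
Inserting these traces into Eqs.(\ref{rule}) and (\ref{wick}), we find, up to a common factor,
\begin{eqnarray}
\Pi_0(x)&=&V_0P-\frac{\eta\beta m_0^2}{12}(2-z)Y\,,\nonumber\\
2\Pi_1(x)&=&V_1P-\eta k\beta\,(mH_0V_g+zY)+\frac{\eta\beta m_0^2}{12}(mH_0P_g-W_g)\,.\label{xspace}
\end{eqnarray}

We obtain the spectral densities from their moments. The density of a function $f(X)$ is defined by $f=\int ds\,\rho[f]\,H_0|_{m^2=s}$. We set $m=1$ for the moment and write $y=s/4m^2$. The Mellin transform of a product of two Bessel functions gives
\begin{equation}
\int_1^\infty\frac{dy}{y^N}\,\rho\!\left[\frac{H_iH_j}{X^l}\right]=4^{N-1}\frac{\Gamma(N+1-l)\Gamma(N-l-i)\Gamma(N-l-j)\Gamma(N-l-i-j-1)}{\Gamma(N)\Gamma(N+1)\Gamma(2N-2l-i-j)}\,.\label{mellin}
\end{equation}
At $p_1=p_2=0$, the Gaussian integration over $x_1,x_2$ turns $z$ into $1/(T^2X)$, where $T^2$ is the Borel parameter. This divides the moment by $N+1$, so that $zf$ has the density $y^{-2}\int_1^ydt\,t\,\rho[f](t)$.

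In particular, $\rho[H_0^2]=v=\sqrt{1-1/y}$. Every other moment is the moment of $v$ times a rational function $r(N)$, listed in Table 1. It is inverted by the rules $N-1\to y\,d/dy$ and $(N-j)^{-1}\to y^{j-1}\int_1^ydt\,t^{-j}$. For example, $f_4=2yv-\ln\frac{1+v}{1-v}$, $f_7=-1/(16y^3v^3)$ and $f_8=1/(4yv)$. Integrals of $f_7$ are defined by their finite part at $y=1$. Restoring $m$, we obtain
\begin{eqnarray}
\rho_0&=&m^8f_1+\beta m^5(2-z)f_3+\beta^2m^2f_6\nonumber\\
&&+\beta m_0^2m^3\left[-\frac{2-z}4f_4+\frac{1-2\eta}2(1-z)f_5-\frac\eta{12}(2-z)(f_5-f_4)\right]\nonumber\\
&&+\beta^2m_0^2\left[-\frac{f_7}2+\left(\frac12-\frac{7\eta}6\right)f_8-\frac\eta8f_6\right],\label{rho0}\\
2\rho_1&=&m^6f_2+|\chi|\beta m^5f_3+\beta m^3\left[\frac23(1-2z)f_4-k(1+\eta)f_4-k\eta\,zf_5\right]+|\chi|\beta^2m^2f_6\nonumber\\
&&+\beta m_0^2m\left[-\frac{f_8}4-\frac{f_6}8+\left(\frac12-\frac{7\eta}6\right)f_9+\frac\eta{12}(1-z)f_6\right]\nonumber\\
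&&+|\chi|\beta^2m_0^2\left[-\frac{f_7}4+\left(\frac12-\frac{13\eta}{12}\right)f_8-\frac\eta8f_6\right]-\beta^2\left[\frac{1+3k+z}3f_7+\eta k\left(f_8+\frac{f_6}2\right)\right].\label{rho1}
\end{eqnarray}
The omitted common factor is $3/(64\pi^6)$ for $J^T$ and $9/(256\pi^6)$ for $J^M$. For $\eta=\frac14$, the moments of $\rho_1$ agree term by term, through dimension 8, with those of Eqs.(26-30) of Ref.\cite{Wang}. The only exceptions are the terms proportional to $k$ that come from $c_\pm$.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|r|r|r|r|r|}\hline
$f$&structure&$r(N)$&$f(y_0)$&$\int_1^{y_0}f$&$I_0$&$I_1$&$I_2$\\\hline
$f_1$&$(1-z)H_1^2/X^2$&$\frac{8(2N-1)(2N-3)(2N-5)}{(N+1)(N-1)^2(N-2)^2(N-3)^2(N-4)(N-5)}$&0.354&0.123&0.523&0.235&0.161\\
$f_2$&$(1-z)H_1^2/X$&$\frac{4(2N-1)(2N-3)}{(N+1)(N-1)(N-2)^2(N-3)(N-4)}$&1.596&0.731&3.783&2.236&1.885\\
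$f_3$&$H_0H_1/X$&$\frac{2(2N-1)(2N-3)}{N(N-1)(N-2)^2(N-3)}$&2.103&1.192&7.241&5.122&4.909\\
$zf_3$&&&0.329&0.169&0.943&0.607&0.542\\
$f_4$&$H_0H_1$&$\frac{2N-1}{(N-1)(N-2)}$&2.791&2.573&23.07&22.92&27.98\\
$zf_4$&&&0.658&0.526&4.152&3.716&4.189\\
$f_5$&$H_1H_{-1}/X$&$\frac{2(2N-1)}{N(N-2)^2}$&2.328&1.691&12.48&10.60&11.55\\
$zf_5$&&&0.451&0.289&1.913&1.466&1.480\\
$f_6$&$H_0^2$&$1$&0.824&1.396&18.20&23.17&33.52\\
$zf_6$&&&0.316&0.413&4.587&5.208&6.912\\
$f_7$&$XH_0^2$&$\frac{N(N^2-1)}{2(2N+1)}$&$-0.004$&0.255&$-10.94$&$-21.60$&$-43.07$\\
$zf_7$&&&0.016&0.206&3.040&5.107&8.965\\
$f_8$&$H_0H_{-1}$&$\frac{N-1}2$&0.097&0.584&8.714&13.86&23.48\\
$f_9$&$(1-z)H_1H_{-1}$&$\frac{N^2}{N^2-1}$&1.011&1.564&19.64&24.53&35.11\\\hline
\end{tabular}
\caption{The basic spectral densities, and their integrals (\ref{In}) at $y_0=3.1125$ and $\tau=2.488$. The structure $XH_0H_1$ has $r=(N+1)/2$, and $H_0^2/X$ has $r=2(2N-1)/[N(N-1)(N-2)]$.}
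\end{table}

Now we match the two sides. The Borel transform and its derivatives map $1/(s-p^2)$ to $w(s)$ and $1/(s-p^2)^2$ to $-w'(s)$, where $w$ is any polynomial times $e^{-s/T^2}$. We subtract the last term of Eq.(\ref{had}) from the QCD side and integrate by parts, which gives
\begin{equation}
\int_{4m^2}^{s_0}ds\,w\rho_1-w(s_0)R(s_0)=\lambda^2\left\{-G\,w'(M^2)+\int dc(s)\left[w(M^2)-w(s)\right]\right\}.\label{master}
\end{equation}
The surface term $w(s_0)R(s_0)$ is absent from Eq.(24) of Ref.\cite{Wang} and Eq.(22) of Ref.\cite{Xu}. We choose the weight
\begin{equation}
\phi(s)=(s-4m^2)\,e^{-s/T^2}\,,
\end{equation}
which makes all the densities integrable at $s=4m^2$. Below, all integrals over $s$ run from $4m^2$ to $s_0$. The mass sum rules are $\lambda^2\phi(M^2)=\int\phi\rho_0$ and $M^2=\int s\phi\rho_0/\int\phi\rho_0$. We define
\begin{eqnarray}
G_a&=&\frac{\int(M^2-s)\phi\rho_1+(s_0-M^2)\phi(s_0)R(s_0)}{\int\phi\rho_0}\,,\nonumber\\
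A&=&\frac{\int\phi\rho_1-\phi(s_0)R(s_0)}{\int\phi\rho_0}\,,\qquad b=-\frac{\phi'(M^2)}{\phi(M^2)}=\frac1{T^2}-\frac1{M^2-4m^2}\,.\label{Ga}
\end{eqnarray}
With $w=(M^2-s)\phi$ and $w=\phi$, Eq.(\ref{master}) reads
\begin{equation}
G_a-G=\int dc\,\frac{(s-M^2)\phi(s)}{\phi(M^2)}\,,\qquad A-bG=\int dc\,\frac{\phi(M^2)-\phi(s)}{\phi(M^2)}\,.\label{two}
\end{equation}
Suppose that $\phi(s_0)<\phi(M^2)$ and that $(s_0-M^2)^{-1}+(s_0-4m^2)^{-1}<T^{-2}$. Then $\phi$ and $(s-M^2)\phi$ both decrease for $s\geq s_0$. The two integrands in Eq.(\ref{two}) are nonnegative, and their ratio is largest at $s=s_0$. By assumption (II),
\begin{equation}
G_a-G=h\,(A-bG)\qquad{\rm with}\qquad0\leq h\leq h_0=\frac{(s_0-M^2)\phi(s_0)}{\phi(M^2)-\phi(s_0)}\,.
\end{equation}
If $bh_0<1$, the solution $G=(G_a-hA)/(1-hb)$ is monotonic in $h$. We thus obtain the QCD sum rule
\begin{equation}
\min(G_a,G_b)\leq G\leq\max(G_a,G_b)\,,\qquad G_b=\frac{G_a-h_0A}{1-h_0b}\,.\label{SR}
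\end{equation}
Both end points are ratios of QCD integrals. The value $G_a$ corresponds to transitions to very heavy states. The value $G_b$ corresponds to transitions at $s=s_0$, which act as a response of the threshold to the field \cite{Ioffe95,Jin}.

The need for the surface term has been questioned \cite{Kim}, so we test it in a solvable case. Let the field shift every squared mass by $-eBG$. Then $\rho_1=G\rho_0'$ and $R=G\rho_0$, and an integration by parts in Eq.(\ref{Ga}) gives
\begin{equation}
G_a=G\,(1+\epsilon)\,,\qquad\epsilon=\frac{\int(s-M^2)e^{-s/T^2}\rho_0}{\int\phi\rho_0}\,.
\end{equation}
The quantity $\epsilon$ vanishes for a single pole, and is about $10^{-3}$ for Eq.(\ref{rho0}) at the central inputs. Without the surface term one finds $G\,(1+\epsilon-\partial M^2/\partial s_0)$ instead. Since $\partial M^2/\partial s_0=0.56$ here, the omission would lose more than half of the moment.

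\section{Numerical results and discussions}

We use the inputs of Ref.\cite{Wang} with its preferred set (II), so that any change is due to the sum rule. At $1\,{\rm GeV}$ they are $\langle\bar qq\rangle=-(0.24\pm0.01\,{\rm GeV})^3$, $m_0^2=(0.8\pm0.1)\,{\rm GeV}^2$, $|\chi|=(3.15\pm0.30)\,{\rm GeV}^{-2}$ and $k=0.2$, together with $m_c(m_c)=(1.28\pm0.03)\,{\rm GeV}$. Evolving them to $1.4\,{\rm GeV}$ with the formulas of that reference and $n_f=4$, we have
\begin{equation}
m=1.247\,{\rm GeV},\quad\beta=0.2032\,{\rm GeV}^3,\quad m_0^2=0.73\,{\rm GeV}^2,\quad|\chi|=2.72\,{\rm GeV}^{-2},\quad k=0.14\,.
\end{equation}
We also keep $\sqrt{s_0}=4.4\,{\rm GeV}$ and $T^2=(2.5\pm0.3)\,{\rm GeV}^2$. With $y_0=s_0/4m^2$ and $\tau=4m^2/T^2$, we define
\begin{equation}
I_n[f]=\int_1^{y_0}dy\,(y-1)(y_0-y)^n\,e^{\tau(y_0-y)}f(y)\,.\label{In}
\end{equation}
The integrands are smooth and even in $\sqrt{y-1}$. We evaluated them by hand with the 12-point Gauss-Legendre rule in this variable. The results are given in Tables 1 and 2. In terms of them,
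\begin{eqnarray}
&&\Delta=\frac{I_1[\rho_0]}{I_0[\rho_0]}\,,\qquad M^2=s_0-4m^2\Delta\,,\qquad\tilde I=I_0[\rho_1]-(y_0-1)\int_1^{y_0}dy\,\rho_1\,,\nonumber\\
&&A=\frac{\tilde I}{I_0[\rho_0]}\,,\qquad G_a=4m^2\,\frac{I_1[\rho_1]-\Delta\tilde I}{I_0[\rho_0]}\,.
\end{eqnarray}

\begin{table}[t]
\centering\small
\begin{tabular}{|c|r|r|r|r|r|r|}\hline
dimension&$I_0[\rho_0]$&$I_1[\rho_0]$&$\int2\rho_1dy$&$I_0[2\rho_1]$&$I_1[2\rho_1]$&share in $G_a$\\\hline
0 or 2&3.059&1.376&2.747&14.226&8.409&$28\%$\\
3&8.296&5.905&1.986&12.068&8.537&$33\%$\\
5&$-2.146$&$-2.239$&0.218&2.262&2.469&$12\%$\\
6&1.168&1.488&0.244&3.178&4.047&$22\%$\\
7&&&0.005&$-0.015$&$-0.162$&$-1\%$\\
8&0.202&0.391&$-0.007$&0.488&0.959&$6\%$\\\hline
total, $J^T$&10.580&6.921&5.193&32.206&24.258&\\
total, $J^M$&11.320&7.587&5.331&33.823&26.252&\\\hline
\end{tabular}
\caption{Integrals of Eqs.(\ref{rho0}-\ref{rho1}), in powers of GeV. The breakdown by dimension refers to $J^T$.}
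\end{table}

For $J^T$ we find $\Delta=0.654$, $M=3.91\,{\rm GeV}$ and $\lambda=2.1\times10^{-2}\,{\rm GeV}^5$, in agreement with Refs.\cite{Wang,WH}. The pole contribution is roughly one half. Further, $A=1.004\,{\rm GeV}^{-2}$, $b=0.290\,{\rm GeV}^{-2}$ and $h_0=1.618\,{\rm GeV}^2$, so the conditions used for Eq.(\ref{SR}) hold. For $J^M$ we find $M=3.90\,{\rm GeV}$, $A=0.997\,{\rm GeV}^{-2}$, $b=0.289\,{\rm GeV}^{-2}$ and $h_0=1.592\,{\rm GeV}^2$. At the central inputs the sum rule gives
\begin{equation}
2.68\leq G\leq3.05\quad{\rm for}\ J^T\,,\qquad2.72\leq G\leq3.06\quad{\rm for}\ J^M\,.\label{int}
\end{equation}

We check this result in two ways. Firstly, we replace $\phi$ by the plain Borel weight. Without the factor $y-1$ in Eq.(\ref{In}), the integrals $(I_0,I_1)$ are $(7.249,4.735)$ for $\rho_0$ and $(24.54,19.63)$ for $2\rho_1$. The same argument gives $2.78\leq G\leq3.00$, consistent with Eq.(\ref{int}). The dimension-8 share in $G_a$ is then $-68\%$, which is why we prefer $\phi$. If the surface term is dropped, the two weights give $G_a=1.55$ and $0.94$, and no longer agree.

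Secondly, we discard our model of $R(s)$ and assume that the excited states have the same magnetic moment as the ground state. This is natural for radial excitations. The threshold then shifts by $-eBG\sqrt{s_0}/M$, and differentiating the mass sum rule with respect to $B$ gives
\begin{equation}
G=\frac{0.94}{1-(\sqrt{s_0}/M)\,\partial M^2/\partial s_0}=2.53\,.\label{alt}
\end{equation}

We take the midpoint of Eq.(\ref{int}) as the central value and propagate the errors linearly. The derivatives with respect to the condensates follow from Table 1, those with respect to $T^2$ from $\partial I_n/\partial\tau=I_{n+1}$, and those with respect to $s_0$ from the end-point values. The derivative with respect to $m$ then follows by dimensional analysis. The results are shown in Table 3.

\begin{table}[t]
\centering\small
\begin{tabular}{|c|ccccc|ccccc|}\hline
source&$\langle\bar qq\rangle$&$m_0^2$&$\chi$&$m_c$&$T^2$&$s_0$&$k$&$h$&truncation&continuum\\\hline
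$|\delta G|$&0.06&0.14&0.17&0.06&0.09&0.01&0.23&0.18&0.04&0.48\\\hline
\end{tabular}
\caption{The error budget for $J^T$. The first five entries are the standard inputs. We vary $\sqrt{s_0}$ by $0.1\,{\rm GeV}$ and $k$ by $100\%$. The entry $h$ is half the interval (\ref{int}), and the truncation error is the effect of dropping dimension 8.}
\end{table}

The largest entry is our estimate of the error of assumption (I). The surface term involves an unweighted integral of the spectral density. In the mass sum rule, $\lambda^2$ is $26\%$ smaller than the analogous integral $\int\rho_0\,ds$. We therefore assign a $25\%$ error to the whole continuum correction, $2.86-0.94$. This also covers the value in Eq.(\ref{alt}). The flatness in $T^2$ would not be a useful guide here, since $G_a$ drifts by about $0.1$ on either side of the window's center both with and without the surface term.

Adding the errors in quadrature, and using $M_Z=3.899\,{\rm GeV}$ as in Ref.\cite{Wang}, we obtain
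\begin{eqnarray}
\mu_{Z_c^+}&=&(2.86\pm0.25\pm0.56)\,\frac e{2M_Z}\nonumber\\
&=&(0.69\pm0.06\pm0.14)\,\mu_N=(0.69\pm0.15)\,\mu_N\,.\label{final}
\end{eqnarray}
The first error comes from the standard inputs and the second from the remaining entries of Table 3. The moment is parallel to the spin for the $Z_c^+$. The molecular current gives the central value $0.70\,\mu_N$.

Compared with Ref.\cite{Wang}, the error from the standard inputs is four times smaller, because the numerator and denominator of Eq.(\ref{Ga}) vary together and no constant is fitted. The total relative error is $22\%$, against about $50\%$ in Refs.\cite{Ozdem,Wang}. If we use the plain Borel weight, drop the surface term and take the $c_\pm$ of Ref.\cite{Wang}, we find $G_a\approx2.2$, close to the $1.96$ obtained there. The two corrections have opposite signs and partly cancel in that value. Our central value agrees with the light-cone result \cite{Ozdem}.

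The value $0.19^{+0.04}_{-0.01}\,\mu_N$ of Ref.\cite{Xu} has a smaller quoted error than ours, but that error does not allow for the missing surface term. When the two currents are treated alike, they differ only through the $\eta$ terms of Eq.(\ref{xspace}), which change $G$ by $1\%$. The gap between Refs.\cite{Wang} and \cite{Xu} therefore cannot be attributed to the color structure of the current. This statement concerns local currents at the present order. It does not exclude a different moment for a spatially extended molecule, for which an effective theory is more suitable \cite{Wilbring}.

The interval (\ref{SR}) follows exactly from assumptions (I) and (II), but it is not a model-independent bound in QCD, and the continuum error is an estimate. The $O(\alpha_s)$ corrections, the associated scale dependence and the gluon condensate are not included in Eq.(\ref{final}).

\section{Conclusion}

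In this article, we derive a two-sided QCD sum rule for the magnetic moment of the $Z_c(3900)$, in which the pole residue and the transition strength are eliminated. We include the continuum surface term, fix the dimension-5 terms of the light-quark propagator by the equation of motion, and improve the convergence with a weight that vanishes at $s=4m_c^2$. The result, $\mu_{Z_c^+}=(0.69\pm0.15)\,\mu_N$, has less than half the relative error of the previous tetraquark determinations. The molecular current gives the same value, so these sum rules do not distinguish the two color configurations. The derivation of Eq.(\ref{SR}) does not depend on the current, and applies to other hidden-charm and hidden-bottom states.

\end{document}
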